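\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\L{\mathbb L}\def\K{\mathbb K}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cF{\mathcal F}\def\cA{\mathcal A}\def\cB{\mathcal B}
\def\y{{\bf y}}\def\bz{{\bf z}}\def\bD{{\bf D}}\def\af{\mathrm{af}}
\def\Hom{\operatorname{Hom}}\def\Spec{\operatorname{Spec}}\def\Sym{\operatorname{Sym}}

\title[Generalized (co)homology of loop spaces]{Generalized (co)homology of the loop spaces of all compact Lie groups and symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

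\begin{abstract}
We determine the Hopf algebra $E^T_*(\Omega G)$ by generators and relations, for every compact connected Lie group $G$ and every complex oriented theory $E$, equivariant or not. No prime is inverted. For simple $G$ there is one generator for each long root, and the relations are the coefficients of at most three quadratic identities. We then realize the complex bordism of $\Omega_0G$ by symmetric functions in every simple type, and its dual by functions with a {\it cancellation} and a {\it fusion} property. This extends the theorem of Nakagawa and Naruse on $Sp(\infty)$ and $SO(\infty)$. Finally we extend the Yun--Zhu description by the Langlands dual group from ordinary homology to an arbitrary formal group law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$. Let $\Omega_0G$ be the identity component of its based loop space, on which $T$ acts by conjugation. Bott \cite{Bot} found generators of the Pontrjagin ring $H_*(\Omega_0G)$ in the homology of a flag manifold. The relations were then worked out one group at a time (see e.g.\ \cite{Bot,KK,Wat,Nak}). In generalized homology, $Sp(n)$ was treated by Clarke \cite{Cla} and Kozima \cite{Koz}, and $SO(n)$ by Rao \cite{Rao}.

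Nakagawa and Naruse \cite{NN} considered $Sp(\infty)$ and $SO(\infty)$. Their main theorem \cite[\S5.4]{NN} realizes $MU_*(\Omega_0G)$ as a Hopf algebra of symmetric functions, given by generators, relations and a basis. It realizes $MU^*(\Omega_0G)$ as a ring of functions with a cancellation property, and a Cauchy identity relates the two. Equivariant versions of their dual functions appear in \cite{NN2}.

In finite rank, symmetric function models are known for ordinary homology and $K$-homology of the classical groups (see e.g.\ \cite{LSS,ISY}). The orthogonal case of equivariant $K$-homology was completed recently by Brahma, Ikeda and Shimozono \cite{BIS}. For general $G$ there are two approaches. The first, due to Kostant--Kumar \cite{KoKu} and Peterson \cite{Pet}, embeds the homology in a localized group ring by Demazure operators. It was carried over to oriented theories in \cite{Zho,XZZ}, and it gives a basis, not a presentation. See also Gannon--Ginzburg \cite{GG} for complex coefficients. The second uses centralizers in the Langlands dual group \cite{BFM}. Yun and Zhu \cite{YZ} did this for ordinary homology, after inverting $2$ or $3$ if $G$ is not simply laced. Devalapurkar \cite{Dev} treated $K$-theory and elliptic cohomology for simply laced $G$, over an algebraically closed field.

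Our first main result (Theorem \ref{thm:pres}) gives the relations for all $G$ and all complex oriented $E$ at once. Suppose that the root system is irreducible, and let $X$ be the flag manifold whose $T$-fixed points are the long roots. Littig and Mitchell \cite{LM} showed that a Thom space over $X$ generates $H_*(\Omega_0G)$. Let $x_\alpha$ be the Euler class of a long root $\alpha$, let $z_\alpha$ be the class of the corresponding point of $X$, and put $u_\alpha=1+x_\alpha z_\alpha$. We prove that $E^T_*(\Omega_0G)$ is the symmetric algebra on $E^T_*(X)$ modulo the relations
\[
u_\alpha u_{-\alpha}=1,\qquad u_\alpha u_\beta=u_{\alpha+\beta},
\]
once these are divided by explicit Euler classes and closed under Demazure operators. The coefficients of $E$ may have torsion. The theorem covers tom Dieck's $MU_T$, equivariant $K$-theory, Borel theories and non-equivariant theories.

Our second main result (Theorems \ref{thm:real} and \ref{thm:coh}) is a symmetric function realization for every simple $G$, with dual bases and a Cauchy identity. It includes the exceptional groups. It also includes the non-equivariant bordism of $\Omega\mathrm{Spin}(4m)$, although Lam observed that the ordinary homology of this space has no such realization (see \cite[\S1]{BIS}).

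Our third main result (Theorem \ref{thm:dual}) identifies $\Spec E^T_*(\Omega_0G)$, for Borel and non-equivariant theories, with the centralizer of a homomorphism from the Cartier dual of the formal group of $E$ to the dual Borel subgroup. As in \cite{YZ}, the ratio of the squared root lengths is inverted, and this cannot be avoided. The idea of encoding $E$ by such homomorphisms is, to our knowledge, Devalapurkar's \cite{Dev,Dev2}.

Section 2 collects the topological input. Sections 3, 4 and 5 prove the three results in turn.

\section{Generalized (co)homology and Demazure operators}

\subsection{Root data}
We assume that the root system $\Phi$ is irreducible; Remark \ref{rem:general} removes this assumption. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\alpha_0$ the lowest root, and $\Phi_l$ the set of long roots (all roots, if $\Phi$ is simply laced). Let $W$ be the Weyl group and $Q^\vee$ the coroot lattice. The group $W_\af=Q^\vee\rtimes W$ has Coxeter generators $s_1,\dots,s_r$ and $s_0=t_{\alpha_0^\vee}s_{\alpha_0}$. The order $m_j$ of $s_0s_j$ is $2$ or $3$, except that $m_1=4$ in type $C_r$ $(r\ge2)$ and $m_1=\infty$ in type $A_1$.

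Let $X=G/L$, where $L$ is the centralizer of $\alpha_0^\vee$. We label its $T$-fixed point $wL$ by $w\alpha_0\in\Phi_l$. Let $W^L$ and $W^0_\af$ be the sets of minimal coset representatives for $W/W_L$ and $W_\af/W$. We fix a reduced word for each element of $W_\af$.

\subsection{Generalized (co)homology theories}
Let $S=MU_T^*$ be the coefficient ring of homotopical equivariant bordism, and let $x_\mu\in S^2$ be the Euler class of a character $\mu$. We use the following facts \cite{tD,Hau}. The ring $MU_A^*$ is evenly graded and is contravariant in the compact abelian Lie group $A$. The ring $S$ is a domain. For $\mu\ne0$ the sequence
\begin{equation}\label{eq:gysin}
0\longrightarrow S\overset{x_\mu}{\longrightarrow}S\longrightarrow MU^*_{\ker\mu}\longrightarrow0
\end{equation}
is exact. Put $\K=S[x_\alpha^{-1}:\alpha\in\Phi]$.

By a {\it theory} $E$ we mean a homotopy commutative ring $T$-spectrum with a ring map from $MU_T$. We also allow a non-equivariant complex oriented theory. In that case $E^T_*$ means $E_*$, and $S$ acts through the Lazard ring $\L=MU^*$.

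\begin{lem}\label{lem:S}
\begin{enumerate}
\item $s_\alpha f-f\in x_\alpha S$ for $f\in S$.
\item There are elements $g_{\mu,\nu}\in S$, natural in $T$, with $x_{\mu+\nu}=x_\mu+x_\nu+g_{\mu,\nu}x_\mu x_\nu$.
\item $\kappa_\alpha:=1/x_\alpha+1/x_{-\alpha}$ lies in $S$. So does $k_{\alpha,\beta}:=(g_{\alpha,\beta}+\kappa_\alpha)/x_{\alpha+\beta}$, if $\alpha,\beta,\alpha+\beta\in\Phi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The reflection $s_\alpha$ is the identity on $\ker\alpha$; use \eqref{eq:gysin}. (2) By naturality we may assume that $\mu,\nu$ is a basis of the character lattice. The element $x_{\mu+\nu}-x_\mu-x_\nu$ vanishes on $\ker\mu$ and on $\ker\nu$, and $x_\mu$ is not a zero divisor on $\ker\nu$. Apply \eqref{eq:gysin} twice. (3) We have $\kappa_\alpha=-g_{\alpha,-\alpha}$, and $g_{\alpha,\beta}$ agrees with $g_{\alpha,-\alpha}$ on $\ker(\alpha+\beta)$.
\end{proof}

\subsection{Demazure operators}
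In the twisted group ring $\K[W]$ put $\partial_\alpha=x_\alpha^{-1}(s_\alpha-1)$ and $\partial_i=\partial_{\alpha_i}$. Let $\cD$ be the subring generated by $S$ and $\partial_1,\dots,\partial_r$. It contains $W$, hence every $\partial_\alpha$. On any commutative $\K$-algebra with a compatible $W$-action we have the Leibniz rule
\begin{equation}\label{eq:leib}
\partial_\alpha\circ f=s_\alpha(f)\,\partial_\alpha+\partial_\alpha(f)=f\,\partial_\alpha+\partial_\alpha(f)\,s_\alpha .
\end{equation}
The group $W_\af$ acts on the group algebra $\K[Q^\vee]$ by $t_\lambda w\cdot ft_\nu=w(f)t_{\lambda+w\nu}$. Put $D_i=x_{\alpha_i}^{-1}(s_i-1)$ for $0\le i\le r$. Define $\partial_w$ and $D_w$ by the chosen reduced words. The next proposition is the standard Bott--Samelson description (cf.\ \cite{KoKu,BE,HHH,Zho}).

\begin{prop}\label{prop:cells}
Localization at the $T$-fixed points gives the following identifications.
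\begin{enumerate}
\item $MU^T_*(G/T)=\cD=\bigoplus_{w\in W}S\,\partial_w$. An element of $\cD$ that involves only elements of $W$ of length $\le k$ is an $S$-combination of the $\partial_w$ with $\ell(w)\le k$. In particular the $\partial_i$ satisfy the braid relations modulo shorter words.
\item $MU^T_*(X)=\cD[L]=\bigoplus_{w\in W^L}S\,\partial_w[L]$, where $[L]$ is the base point.
\item $\cH:=MU^T_*(\Omega_0G)=\bigoplus_{w\in W_\af^0}S\,D_w(1)$. It is stable under the $D_i$, and its product and coproduct are those of $\K[Q^\vee]$.
\end{enumerate}
For each of these spaces, $E^T_*=E_T^*\otimes_SMU^T_*$, and the $E$-cohomology is the dual module.
\end{prop}
\begin{proof}
Let $\tilde G$ be the simply connected cover of $[G,G]$. Its polynomial loops form the affine Grassmannian, which maps to $\Omega_0G$ by a weak $T$-equivalence; apply \cite[\S8.6]{PS} to the centralizers of the closed subgroups of $T$. So each space is filtered by Schubert cells, with quotients representation spheres $S^{V_w}$ whose weights are roots.

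A word $(i_1,\dots,i_k)$ gives a Bott--Samelson manifold mapping to the union of the cells of complex dimension $\le k$. For the chosen word of a minimal representative $w$, its fundamental class maps to a generator of the homology of $S^{V_w}$. By induction on the cells, these classes form a basis for every $E$. Inverting the $x_\alpha$ identifies the homology with that of the fixed points.

By the localization formula, the class of any word is $Y_{i_1}\cdots Y_{i_k}$ applied to the base point, where
\[
Y_i=x_{-\alpha_i}^{-1}+x_{\alpha_i}^{-1}s_i=D_i+\kappa_{\alpha_i}.
\]
Hence we may replace $Y_i$ by $D_i$, which changes the basis unitriangularly. The coefficient of $w$ in $\partial_w$ is a unit of $\K$ independent of the reduced word, and all other terms are shorter. This gives the rest of (1). Finally, loop multiplication restricts to addition on the fixed set $Q^\vee$, and points are group-like.
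\end{proof}

\section{$E$-homology of $\Omega_0G$}

\subsection{Generators and relations}
Let $\K[z]=\K[z_\alpha:\alpha\in\Phi_l]$, with $wz_\alpha=z_{w\alpha}$ and with $z_\alpha$ of homological degree $2$. Put
\[
\eta_w=\partial_wz_{\alpha_0}\quad(w\in W^L),\qquad \cF=S[\eta_w:w\in W^L]\subset\K[z].
\]
By Proposition \ref{prop:cells} (2), $\cF$ is the symmetric algebra on $\cD z_{\alpha_0}\cong MU^T_*(X)$. So it is a polynomial ring in $|\Phi_l|$ variables. By \eqref{eq:leib} it is stable under $\cD$.

\begin{defn}
Put $u_\alpha=1+x_\alpha z_\alpha$. For $\alpha,\beta,\alpha+\beta\in\Phi_l$ define
\[
\rho_\alpha=\frac{u_\alpha u_{-\alpha}-1}{x_\alpha x_{-\alpha}},\qquad
\rho_{\alpha,\beta}=\frac1{x_{\alpha+\beta}}\left(\frac{u_\alpha u_\beta-u_{\alpha+\beta}}{x_\alpha x_\beta}-\rho_\alpha\right).
\]
The {\it basic relations} are $\rho_{\alpha_0}$ and the $\rho_{\alpha_0,\alpha_j}$ with $m_j=3$.
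\end{defn}

There is one basic relation in types $A_1$ and $C_r$, there are three in type $A_r$ $(r\ge2)$, and there are two in all other types.

\subsection{The affine Demazure operator}
In this subsection $\alpha=\alpha_0$. Define operators on $\K[z]$ by
\[
\sigma=u_\alpha s_\alpha,\qquad \nabla=x_\alpha^{-1}(\sigma-1)=\partial_\alpha+z_\alpha s_\alpha .
\]
Then $\nabla$ preserves $\cF$, and $\sigma^2=1+x_\alpha x_{-\alpha}\rho_\alpha$. The key point is that the basic relations measure exactly the failure of the affine braid relations.

\begin{lem}\label{lem:braid}
Let $\beta=\alpha_j$ with $j\geq1$, and put $\partial=\partial_\beta$ and $\gamma=\alpha+\beta$.
\begin{enumerate}
\item $\nabla^2=-\kappa_\alpha\nabla+\rho_\alpha$.
\item If $m_j=2$, then $\nabla\partial=\partial\nabla$.
\item If $m_j=3$, then
$\nabla\partial\nabla-\partial\nabla\partial=k_{\alpha,\beta}\nabla-k_{\beta,\alpha}\partial+\rho_{\alpha,\beta}\,s_\gamma+\rho_\alpha\,\partial_\gamma$.
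\item If $m_j=4$, then $\nabla\partial\nabla\partial-\partial\nabla\partial\nabla=P+q\,s_\beta$. Here $P$ is an $S$-combination of words of length $\le2$ in $\nabla$ and $\partial$, and $q\in\cD\rho_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $a=x_\alpha$, $\bar a=x_{-\alpha}$, $b=x_\beta$, $c=x_\gamma$ and $s=s_\beta$. We have
\begin{equation}\label{eq:sq}
\sigma(\sigma-1)=a\bar a\rho_\alpha-(\sigma-1).
\end{equation}
Substituting this in $\nabla^2=(a\bar a)^{-1}\sigma(\sigma-1)-a^{-2}(\sigma-1)$ gives (1). In case (2), $s$ commutes with $\sigma$ and fixes $a$, and $\sigma$ commutes with $b$.

(3) Here $s_\alpha$ exchanges $\beta$ and $\gamma$, and $s$ exchanges $\alpha$ and $\gamma$. Hence
\[
\nabla\partial\nabla=\frac{1}{abc}(\sigma-1)s(\sigma-1)-\frac1{a\bar ac}\sigma(\sigma-1)+\frac1{a^2b}(\sigma-1).
\]
Now use \eqref{eq:sq} and $k_{\alpha,\beta}=1/(\bar ac)+1/(ab)-1/(bc)$. This gives the first formula below. The second follows in the same way, using $s^2=1$.
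\begin{align*}
\nabla\partial\nabla&=\frac1{abc}(\sigma s\sigma-\sigma s-s\sigma+\sigma+s-1)+k_{\alpha,\beta}\nabla-\frac{\rho_\alpha}{c},\\
\partial\nabla\partial&=\frac1{abc}(s\sigma s-\sigma s-s\sigma+\sigma+s-1)+k_{\beta,\alpha}\partial .
\end{align*}
Since $\sigma s\sigma=u_\alpha u_\beta s_\gamma$ and $s\sigma s=u_\gamma s_\gamma$, subtraction gives (3).

(4) The roots $\alpha,\beta$ form a base of a subsystem of type $C_2$. Its other positive roots are $\gamma$ and $\alpha'=\alpha+2\beta$. We have
\[
s\alpha=\alpha',\quad s\gamma=\gamma,\quad s_\alpha\beta=\gamma,\quad s_\alpha\alpha'=\alpha',\quad s_\gamma\alpha=-\alpha'.
\]
Let $W'$ be its Weyl group, with longest element $w_0$. In both $\partial_\alpha\partial\partial_\alpha\partial$ and $\partial\partial_\alpha\partial\partial_\alpha$, the coefficient of $w_0$ is $1/(abcx_{\alpha'})$, and the coefficient of each element of length $3$ is its negative. By Proposition \ref{prop:cells} (1) for this subsystem, their difference $P_0$ is an $S$-combination of words of length $\le 2$.

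We have $\sigma s\sigma s=u_\alpha u_{\alpha'}w_0=s\sigma s\sigma$. So we can define a left $\K$-linear map $\jmath$ from $\K[W']$ to operators, by replacing $s_\alpha$ with $\sigma$ in reduced words. It commutes with left and right multiplication by $s$ and by $\K$, hence by $\partial$. Also $\jmath(\partial_\alpha)=\nabla$.

In the expansion of $\nabla\partial\nabla$, the only non-reduced word is $\sigma^2$, with coefficient $-1/(a\bar ac)$. Thus $\nabla\partial\nabla=\jmath(\partial_\alpha\partial\partial_\alpha)-\rho_\alpha/c$. By \eqref{eq:leib},
\[
\nabla\partial\nabla\partial-\partial\nabla\partial\nabla=\jmath(P_0)+q\,s,\qquad q=\partial(\rho_\alpha/c)=\frac{\rho_{\alpha'}-\rho_\alpha}{bc}.
\]
Since $\rho_{-\alpha}=\rho_\alpha$ and $\rho_{-\alpha'}=\rho_{\alpha'}$, we find
\[
\partial_\alpha\partial\rho_\alpha=\frac{b-c}{a}\,q=-(1+g_{\alpha,\beta}b)\,q,\qquad \partial_\gamma\rho_\alpha=b\,q .
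\]
Therefore $q=-(\partial_\alpha\partial+g_{\alpha,\beta}\partial_\gamma)\rho_\alpha$.
\end{proof}

Applying (1) and (3) to the element $1$ gives
\begin{equation}\label{eq:rel}
\rho_\alpha=(\partial_\alpha+z_\alpha s_\alpha+\kappa_\alpha)z_\alpha,\qquad
\rho_{\alpha,\beta}=(\partial_\alpha+z_\alpha s_\alpha)\partial_\beta z_\alpha-k_{\alpha,\beta}z_\alpha .
\end{equation}
So the basic relations lie in $\cF$ and have degree two in the $\eta_w$. Let $I\subset\cF$ be the ideal generated by the $\partial_w\rho$, for $w\in W$ and $\rho$ basic. It is stable under $\cD$ by \eqref{eq:leib}.

These generators can be packed into generating functions. To $f\in\cF$ attach the element ${\bf f}:\delta\mapsto \delta f$ of
\[
\Hom_S(\cD,\cF)=MU_T^*(G/T)\otimes_S\cF .
\]
Its value at the fixed point $w$ is $w(f)$, so $f\mapsto{\bf f}$ is a ring homomorphism. It sends $x_{\alpha_0}$ to a first Chern class ${\bf c}\in MU_T^2(X)$. It sends $z_{\alpha_0}$ to $\bz=\sum_w\xi^w\otimes\eta_w$, where $\{\xi^w\}$ is the basis of $MU_T^*(X)$ dual to $\{\eta_w\}$. Thus $I$ is generated by the coefficients of the expressions \eqref{eq:rel}, read as identities for $\bz$ in the cohomology of $G/T$.

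\subsection{The Hopf algebra structure}

\begin{theorem}[Presentation Theorem]\label{thm:pres}
For every theory $E$, the Hopf algebra $E^T_*(\Omega_0G)$ is given as follows.
\begin{enumerate}
\item As an algebra,
\[
E^T_*(\Omega_0G)\cong E_T^*[\eta_w:w\in W^L]\big/\big(\partial_v\rho\ :\ v\in W,\ \rho\text{ basic}\big).
\]
Under this isomorphism $u_\alpha$ is the class $t_{\alpha^\vee}$ of the loop $\alpha^\vee$.
\item The coproduct is $\phi(\bz)=\bz\otimes1+1\otimes\bz+{\bf c}\,\bz\otimes\bz$, with coefficients in $E_T^*(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:cells} we may take $E=MU_T$. Put $\cB=\cF/I$. The operators $\nabla_0=\nabla$ and $\nabla_i=\partial_i$ $(i\ge1)$ act on $\cB$. Let $\cA$ be the ring of operators generated by them and by $S$. It contains the image of $\cD$.

We first show that $\cB=\cA\cdot1$. The elements $f\in\cB$ whose multiplication operator lies in $\cA$ form an $S$-subalgebra. It contains $z_{\alpha_0}=(\nabla-\partial_{\alpha_0})s_{\alpha_0}$. It is stable under $\partial_i$, because $\partial_i(f)=(\partial_i\circ f-f\partial_i)s_i$. So it contains every $\eta_w$ and equals $\cB$.

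Next let $\cA_k$ be the left $S$-span of the words of length $\le k$ in the $\nabla_i$. For $f\in S$ we have $\nabla_if=s_{\alpha_i}(f)\nabla_i+\partial_{\alpha_i}(f)$. Hence $\cA_k\cA_l\subset\cA_{k+l}$ and $\cA=\bigcup_k\cA_k$. On $\cB$, Lemma \ref{lem:braid} and Proposition \ref{prop:cells} (1) show that $\nabla_i^2\in\cA_1$, and that all braid relations of $W_\af$ hold modulo shorter words.

By Tits' solution of the word problem, braid moves connect any two reduced words of an element, and take any non-reduced word to one with two equal adjacent letters. An element outside $W_\af^0$ has a reduced word ending in some $i\ge1$, and $\nabla_i(1)=0$ for such $i$. Induction on the length now shows that
\[
\cB=\sum_{w\in W^0_\af}S\,\nabla_w(1).
\]

Let $\pi:\K[z]\to\K[Q^\vee]$ be the $\K$-algebra map with $\pi(u_\alpha)=t_{\alpha^\vee}$. It is $W$-equivariant and takes $\nabla_i$ to $D_i$. It kills $I$, because $(\alpha+\beta)^\vee=\alpha^\vee+\beta^\vee$ when all three roots are long. So it maps the spanning set $\{\nabla_w(1)\}$ of $\cB$ to the basis $\{D_w(1)\}$ of $\cH$. This proves (1). At the fixed point $\alpha$, formula (2) says that $u_\alpha$ is group-like, which is true.
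\end{proof}

\begin{ex}\label{ex:sp}
Let $G=Sp(n)$, so that $X=\C P^{2n-1}$. Let $E$ be a Borel theory, with formal inverse $\bar x$ and $2$-series $[2](x)$. Then
\[
E_T^*(X)=E^*[[b_1,\dots,b_n]][x]\big/\textstyle\prod_i(x-b_i)(x-\bar b_i),\qquad {\bf c}=[2](x).
\]
After a linear change of generators, $\bz=\eta(x)=\sum_{k=1}^{2n}\eta_kx^{k-1}$. The only basic relation is
\[
\frac{\big(1+[2](x)\eta(x)\big)\big(1+[2](\bar x)\eta(\bar x)\big)-1}{[2](x)\,[2](\bar x)}=0,
\]
where the division is done in power series before reducing. For $b=0$ and $n\to\infty$, the numerator is the relation of \cite{Cla} and \cite[\S2.3]{NN}. The division is needed: for $E=H\Z$, every coefficient of the numerator is a multiple of $4$.
\end{ex}

\begin{rem}\label{rem:general}
For an arbitrary compact connected $G$, the space $\Omega_0G$ is $T$-equivalent to the product of the corresponding spaces for the irreducible components of $\Phi$. So $E_*^T(\Omega_0G)$ is the tensor product of the algebras above. The other components of $\Omega G$ are translates of $\Omega_0G$ by cocharacters, whence
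\[
E^T_*(\Omega G)=E^T_*(\Omega_0G)\otimes_{\Z[Q^\vee]}\Z[\Hom(S^1,T)].
\]
\end{rem}

\section{Identifications with symmetric functions}

\subsection{$E$-homology functions}
Let $\Lambda$ be the ring of symmetric functions in $\y=(y_1,y_2,\dots)$. For a ring $A$ put $\Lambda_A=A\otimes\Lambda$, and let $\widehat\Lambda_A$ be its completion by degree in $\y$. For a virtual representation $V$ of $G$ with weight multiplicities $n_\mu$, and $\lambda\in Q^\vee$, put
\[
\Delta_V(\lambda;\y)=\prod_\mu\prod_{j\ge1}(1-x_\mu y_j)^{-n_\mu\langle\mu,\lambda\rangle}\in\widehat\Lambda_S .
\]
A {\it kernel} is a product $\Delta(\lambda)=\Delta_V(\lambda;\y)\,\Delta_U(\lambda;-\y)$ for two virtual representations $V$ and $U$. It is group-like, multiplicative in $\lambda$, and $W$-equivariant. Moreover $\Delta(\alpha^\vee)\equiv1$ modulo $x_\alpha$, since the factors of $\mu$ and $s_\alpha\mu$ cancel.

Hence $t_\lambda\mapsto\Delta(\lambda)$ sends every $\eta_w$ into $\widehat\Lambda_S$. By Theorem \ref{thm:pres} it defines a map of Hopf algebras
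\[
\Theta:E^T_*(\Omega_0G)\longrightarrow\widehat\Lambda_{E_T^*}
\]
for every theory $E$. Put $\widehat p_w(\y)=\Theta(D_w(1))$ for $w\in W^0_\af$. These functions are computed from $1$ by the operators
\[
\partial_1,\ \dots,\ \partial_r,\qquad x_{\alpha_0}^{-1}\big(\Delta(\alpha_0^\vee)s_{\alpha_0}-1\big),
\]
as in the $K$-theoretic construction of \cite{ISY,BIS}. For non-equivariant $MU$ the image of $\Theta$ lies in $\Lambda_\L$, for degree reasons.

\begin{theorem}[Realization Theorem]\label{thm:real}
The map $\Theta$ is injective in the following cases.
\begin{enumerate}
\item $E_T^*$ is a domain in which the $x_\mu$ are pairwise distinct, $U=0$, and $V$ is any representation that is non-trivial on $[G,G]$. This covers $MU_T$, $K_T$, and the Borel theories of $MU$ and $H\Z$.
\item $E=MU$ non-equivariantly, $G$ is simple and simply connected, and the kernel is chosen as follows. In types $A,B,C$, take the standard representation for $V$ and $U=0$. In type $D$, take the vector representation for $V$ and the difference of the half-spin representations for $U$. In the exceptional types, take $U=0$ and a suitable representation $V$.
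\end{enumerate}
In these cases $E^T_*(\Omega_0G)$ is isomorphic to the Hopf algebra of symmetric functions generated by the $\Theta(\eta_w)$. Its relations are those of Theorem \ref{thm:pres}, and the $\widehat p_w(\y)$ form a basis.
\end{theorem}
\begin{proof}
(1) Over the fraction field of $E_T^*$, the $t_\lambda$ form a basis. Put $y_j=0$ for $j>1$. For a weight $\mu\ne0$ of $V$, the rational function $\Delta(\lambda)$ has order $-n_\mu\langle\mu,\lambda\rangle$ at $y_1=1/x_\mu$. So the $\Delta(\lambda)$ are distinct. Distinct group-like elements are linearly independent.

(2) Let $\exp$ and $\log$ be the series of the universal formal group law, and let $k$ be the fraction field of $\L$. Map $S$ to $(\L\otimes\Q)[[\mathfrak t]]$ by $x_\mu\mapsto\exp(\mu)$. Since $\exp(\alpha)/\alpha$ is a unit, this identifies $\cH$ with ordinary equivariant homology, after extension of scalars. Evaluating at $0\in\mathfrak t$ gives
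\[
MU_*(\Omega G)\otimes_\L k=H_*(\Omega G;k)=\Sym(\mathcal P).
\]
Here $\mathcal P$ is the space of primitive elements, of dimension $r$. The primitive elements of $\Lambda_k$ are the linear forms in the power sums $p_i$. So it suffices to show that $\Theta$ is injective on $\mathcal P$.

For a $W$-invariant polynomial $f$ on $\mathfrak t$, let $\psi_f$ be the linear form sending $t_\lambda$ to the directional derivative $f'_\lambda$. It is $W$-equivariant and is a derivation at the counit. It takes polynomial values on ordinary equivariant homology, because $\alpha$ divides $f'_{\alpha^\vee}$ and the $\eta_w$ generate. Its value $\bar\psi_f$ at $0$ kills decomposable classes, so we regard it as an element of $\mathcal P^*$.

If $f$ is a product of invariants of positive degree, then $\bar\psi_f=0$. If $f$ is homogeneous and indecomposable, it belongs to a system of basic invariants. Their Jacobian is a non-zero multiple of $\prod_{\alpha>0}\alpha$, so it is not in the ideal generated by the invariants of positive degree. Thus some $f'_\lambda$ is not in that ideal. By \cite{BGG}, this means that
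\[
\bar\psi_f(\partial_wt_\lambda)=(\partial_wf'_\lambda)(0)\ne0
\]
for some $w$, where $\partial_w$ is the additive operator. Hence $f\mapsto\bar\psi_f$ identifies the $r$-dimensional space of indecomposable invariants with $\mathcal P^*$.

Put $f^V_m=\frac1{m+1}\sum_\mu n_\mu\mu^{m+1}$. Suppose that $v\in\mathcal P$ and $\Theta(v)=0$. Put $a_m=\bar\psi_{f_m^V}(v)$ and $b_m=\bar\psi_{f_m^U}(v)$; only finitely many of these are non-zero. The Hall pairing satisfies
\[
\langle p_i,\Delta_V(\lambda;\pm\y)\rangle=\sum_\mu n_\mu\langle\mu,\lambda\rangle(\pm x_\mu)^i .
\]
So the equations $\langle p_i,\Theta(v)\rangle=0$ give
\begin{equation}\label{eq:ab}
\sum_{m\geq1} \Big(a_m\,[s^m]\,h(\exp s)+b_m\,[s^m]\,h(-\exp s)\Big)=0
\end{equation}
for every power series $h$ without constant term. If all $b_m$ vanish, then $h=\log^m$ gives $a_m=0$.

Outside type $D$, it therefore suffices that the $f^V_m$ span the indecomposables. In types $A,B,C$ they are power sums, which do. In an exceptional type, the degrees of the basic invariants are distinct. For each such degree $m+1$, the class of $f^V_m$ in the line of indecomposables is additive in $V$. It is not always zero, because the orbit sums of the $\mu^{m+1}$ span the invariants of that degree. So a direct sum with generic multiplicities works in all these degrees at once.

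In type $D_n$, $f^V_m=0$ for even $m$, so $a_m=0$ for even $m$. The character of $U$ is $\prod_i(e^{\varepsilon_i/2}-e^{-\varepsilon_i/2})$. So $b_m=0$ for $m\ne n-1$, and $f^U_{n-1}$ is a non-zero multiple of $\varepsilon_1\cdots\varepsilon_n$. Let $j$ be the even one of $n-2$ and $n-1$, and take $h=\log^j$ in \eqref{eq:ab}. We have
\[
\log(-\exp s)=-s-a_{1,1}s^2+\cdots,
\]
where $a_{1,1}\in\L$ is the coefficient of $xy$ in the formal group law. We obtain $b_{n-1}=0$ or $j\,a_{1,1}b_{n-1}=0$. Hence all $b_m$ vanish, and then all $a_m$. As $f^U_{n-1}$ and the $f^V_m$ span the indecomposables, $v=0$.
\end{proof}

\begin{ex}
For $Sp(n)$ and $\mathrm{Spin}(2n+1)$, with $b_i=x_{\varepsilon_i}$, the kernel is the multiplicative extension of
\[
\varepsilon_i\longmapsto\prod_j\frac{1-\bar b_iy_j}{1-b_iy_j},
\]
which is the kernel of \cite[\S5.1]{NN}. For $Sp(n)$, the non-equivariant image of the generator $\eta_k$ of Example \ref{ex:sp} is the function $\widehat p^{\,\L}_k(\y)$ of that paper. Letting $n\to\infty$ recovers its realization of $MU_*(\Omega Sp)$.
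\end{ex}

\subsection{Supersymmetric functions and the Cauchy identity}
Suppose that no $x_\alpha$ is a zero divisor in $E_T^*$. Then $E_T^*(X^n)$ is a ring of functions on $\Phi_l^n$.

\begin{defn}
An $E_T^*$-valued function $f$ on finite multisets of long roots is {\it supersymmetric} if it has the following properties.
\begin{enumerate}
\item ({\it Divisibility}) For every $n$, the function
\[
(\beta_1,\dots,\beta_n)\longmapsto\frac1{x_{\beta_1}\cdots x_{\beta_n}}\sum_{A\subset\{1,\dots,n\}}(-1)^{n-|A|}f(\beta_i:i\in A)
\]
belongs to $E_T^*(X^n)$.
\item ({\it Cancellation}) $f(\alpha,-\alpha,\dots)=f(\dots)$.
\item ({\it Fusion}) $f(\alpha,\beta,\dots)=f(\alpha+\beta,\dots)$ whenever $\alpha+\beta\in\Phi_l$.
\end{enumerate}
\end{defn}

For $Sp(n)$, condition (3) is empty. Conditions (1) and (2) are then the finite rank equivariant forms of the two conditions that define $\Gamma_+^\L$ in \cite[\S4.3]{NN}.

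\begin{theorem}[Duality]\label{thm:coh}
For every theory $E$, the module $E_T^*(\Omega_0G)$ is the annihilator of $I$ in $\prod_nE_T^*(X^n)^{\mathfrak S_n}$. If no $x_\alpha$ is a zero divisor in $E_T^*$, then $E_T^*(\Omega_0G)$ is the ring of supersymmetric functions, by
\[
\xi\longmapsto f(\beta_1,\dots,\beta_n)=\langle\xi,t_{\beta_1^\vee+\dots+\beta_n^\vee}\rangle .
\]
The functions $Q_w$ $(w\in W_\af^0)$ dual to the $D_w(1)$ form a formal basis, and
\[
\prod_{i=1}^n\Delta(\beta_i^\vee)=\sum_{w\in W^0_\af}Q_w(\beta_1,\dots,\beta_n)\,\widehat p_w(\y).
\]
\end{theorem}
\begin{proof}
We have $\Hom_S(\cF,E_T^*)=\prod_nE_T^*(X^n)^{\mathfrak S_n}$, so the first claim is dual to Theorem \ref{thm:pres}. Since $z_\beta=(u_\beta-1)/x_\beta$, the rule $f(\beta_1,\dots,\beta_n)=\xi(u_{\beta_1}\cdots u_{\beta_n})$ identifies this module with the functions satisfying (1).

A form that factors through $\cH$ satisfies (2) and (3). Conversely, (2) and (3) say that the extension of $\xi$ to $\K[z]$ kills the ideal generated by all $u_\alpha u_{-\alpha}-1$ and $u_\alpha u_\beta-u_{\alpha+\beta}$. This ideal contains $I$. Products correspond because the $t_\lambda$ are group-like. For the last formula, expand $t_{\beta_1^\vee+\dots+\beta_n^\vee}$ in the basis $D_w(1)$ and apply $\Theta$.
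\end{proof}

\section{$E$-homology and the Langlands dual group}

\subsection{The Cartier dual of the formal group}
Let $d\in\{1,2,3\}$ be the ratio of the squared root lengths. In this section $G$ is adjoint; the other cases follow by extension of scalars. Let
\[
R=MU[1/d]^*(BT)=\L[1/d][[x_{\alpha_1},\dots,x_{\alpha_r}]]
\]
be the graded power series ring.

Let $C$ be the module of $R$-linear forms on $R[\omega]$ that vanish on some ideal $\big(\prod_i(\omega-x_{\mu_i})\big)$. It is the equivariant homology of the classifying space of $T$-line bundles \cite{CGK}, and it is a free $R$-module and a commutative Hopf algebra. Its coproduct is dual to multiplication, and its product is dual to the formal group law. Put $\bD=\Spec C$. Setting $x_\mu=0$ turns $C$ into $MU[1/d]_*(\C P^\infty)$. Evaluation at $\omega=x_\mu$ is a character $\chi_\mu$ of $\bD$, and $\chi_\mu\chi_\nu=\chi_{\mu+\nu}$.

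Let $\check B=\check N\check T$ be the Borel subgroup of the adjoint Chevalley group over $R$ with root system $\Phi^\vee$. Then $\mathcal O(\check T)=R[Q^\vee]$. Let $\iota$ be the linear map on $Q^\vee$ with $\iota(\alpha^\vee)=\alpha$ for long $\alpha$ and $\iota(\alpha^\vee)=d\alpha$ for short $\alpha$. Put $x'_\alpha=x_{\iota(\alpha^\vee)}$, which is a unit times $x_\alpha$. Define $\tau:\bD\to\check T$ by $t_\lambda\mapsto\chi_{\iota(\lambda)}$.

Order the positive roots $\beta_1,\dots,\beta_N$ by the height of their coroots. Write the elements of $\check B$ as $e_1(v_1)\cdots e_N(v_N)\,t$, where $e_k$ parametrizes the root subgroup of $\beta_k^\vee$. Let $\check N_k$ be the normal subgroup generated by $e_k,\dots,e_N$. A {\it lift} is a homomorphism $h:\bD\to\check B$ lying over $\tau$. Its {\it coordinates} are $a_k(h)=\langle\omega,v_k\circ h\rangle$.

\begin{lem}\label{lem:lift}
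Over any $R$-algebra $R'$, the coordinates give a bijection from the set of lifts to $(R')^N$. Conjugation by an element of $e_k(c)\check N_{k+1}$ preserves $a_1,\dots,a_{k-1}$ and replaces $a_k$ by $a_k-cx'_{\beta_k}$.
\end{lem}
\begin{proof}
Division of polynomials shows that
\[
0\longrightarrow R'\chi_\mu\longrightarrow C_{R'}\xrightarrow{\ \omega-x_\mu\ }C_{R'}\longrightarrow0
\]
is an exact sequence of $\bD$-modules. The regular representation is acyclic \cite[I.4.7]{Jan}, so the Hochschild cohomology $H^2(\bD,\chi_\mu)$ vanishes. A $1$-cocycle with values in $\chi_\mu$ is a form $\delta\in C_{R'}$ with
\[
\delta(fg)=\delta(f)g(0)+f(x_\mu)\delta(g).
\]
It is determined by $\delta(\omega)$. The divided difference $\delta_\mu(f)=(f(x_\mu)-f(0))/x_\mu$ is a cocycle with $\delta_\mu(\omega)=1$.

The map $\check B/\check N_{k+1}\to\check B/\check N_k$ has a section as a map of schemes. Its kernel is $\mathbb G_a$, on which $\check B$ acts through $\beta_k^\vee$. So every lift to $\check B/\check N_k$ lifts further, and the choices differ by cocycles added to $v_k$. The first claim follows by induction. For the second, conjugation adds $c(1-\chi_{\iota(\beta_k^\vee)})$ to $v_k\circ h$.
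\end{proof}

\subsection{The centralizer}
Let $h_0$ be the lift with $a_k=1$ if $\beta_k$ is simple and $a_k=0$ otherwise. Let $Z\subset\check B$ be its centralizer. By Lemma \ref{lem:lift}, $Z$ is defined by the $N$ equations $a_k(bh_0b^{-1})=a_k(h_0)$.

We use the theorem of Springer \cite{Spr} and Keny \cite{Ken}: over any field, the sum of the simple root vectors has a centralizer of dimension $r$ in the adjoint group.

\begin{lem}\label{lem:flat}
All fibres of $Z\to\Spec R$ have dimension $r$, and $Z$ is flat over $R$.
\end{lem}
\begin{proof}
Each fibre is a group of dimension at least $r$. By semicontinuity along the identity section, the locus where the dimension exceeds $r$ is closed. Give $v_k$ the homological degree $2\operatorname{ht}(\beta_k^\vee)$. By the uniqueness in Lemma \ref{lem:lift}, $h_0$ is homogeneous. So that locus is defined by a homogeneous ideal $\mathfrak a$.

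Let $R_+$ be the kernel of $R\to\Z[1/d]$. Elements of degree $0$ in $1+R_+$ are units. So if $\mathfrak a\ne R$, then $\mathfrak a+R_+\ne R$, and the locus contains a point where $R_+$ vanishes. At such a point $\tau$ is trivial and $\omega$ is a tangent vector of $\bD$. Its image under $h_0$ is the sum of the simple root vectors. The fibre of $Z$ centralizes this vector, which contradicts the theorem just quoted.

Thus $Z$ is a relative global complete intersection, and hence is flat \cite[Tag 00SW]{Sta}.
\end{proof}

\begin{theorem}\label{thm:dual}
There is an isomorphism of Hopf algebras $\mathcal O(Z)\cong R\otimes_S\cH$ that is the identity on $R[Q^\vee]$. Consequently, if $d$ is invertible in a complex oriented theory $E$, then
\[
E^T_*(\Omega_0G)\cong E_T^*\otimes_R\mathcal O(Z)
\]
both for the Borel theory of $E$ and for $E$ itself. In particular, $\Spec E_*(\Omega_0G)$ is the centralizer in $\check B$ of a homomorphism $\Spec E_*(\C P^\infty)\to\check N$.
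\end{theorem}
\begin{proof}
As in \cite{BFM,YZ,Dev}, we reduce to rank one. Put $\cH_R=R\otimes_S\cH$. Fix a positive root $\alpha=\beta_m$. Let $R_\alpha$ be obtained from $R$ by inverting $x_\beta$ for all other positive roots $\beta$. Write $\zeta_\alpha=(t_{\alpha^\vee}-1)/x_\alpha$.

By Lemma \ref{lem:lift}, successive conjugations by $\check N(R_\alpha)$ take $h_0$ to a lift $h$ with $a_k(h)=0$ for $k\ne m$. By uniqueness, $h=e_m(a\,\delta_{\iota(\alpha^\vee)})\,\tau$, where $a=a_m(h)$. Write an element of $\check B$ as $n\,e_m(v)\,t$ with $n=\prod_{k\ne m}e_k(c_k)$. Conjugation by $e_m(v)t$ keeps $a_k=0$ for $k\neq m$. If $c_k$ is the first non-zero entry of $n$, then conjugation by $n$ makes $a_k=-c_kx'_{\beta_k}\ne0$. So the centralizer of $h$ is
\[
\{\,e_m(v)\,t\ :\ a\,(\alpha^\vee(t)-1)=v\,x'_\alpha\,\}.
\]

In particular $Z\to\check T$ is an isomorphism once all $x_\beta$ are inverted. By flatness, $\mathcal O(Z)$ embeds in $R[x_\beta^{-1}:\beta\in\Phi][Q^\vee]$, compatibly with the Hopf structure. So does $\cH_R$. If $a$ and $x_\alpha$ had a common zero, the fibre there would have dimension $r+1$. Hence they generate the unit ideal of $R_\alpha$, and
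\[
R_\alpha\otimes_R\mathcal O(Z)=R_\alpha[Q^\vee][a\zeta_\alpha]=R_\alpha[Q^\vee][\zeta_\alpha].
\]

Next consider the fixed points of $\ker\alpha$ in $\Omega_0G$. In each Schubert cell they form the sum of the weight spaces for $\pm\alpha$. So their inclusion induces an isomorphism in homology over $R_\alpha$. They are the $Q^\vee$-translates of $\Omega_0G_\alpha$, where $G_\alpha\supset T$ is the connected subgroup with roots $\pm\alpha$. By Theorem \ref{thm:pres}, the homology of $\Omega_0G_\alpha$ is generated by $\zeta_\alpha$ and
\[
\partial_\alpha \zeta_\alpha=-\zeta_\alpha \zeta_{-\alpha}-\kappa_\alpha \zeta_\alpha .
\]
Since $\zeta_{-\alpha}$ is a unit of $R[Q^\vee]$ times $\zeta_\alpha$, we also get $R_\alpha\otimes_R\cH_R=R_\alpha[Q^\vee][\zeta_\alpha]$.

Every root is part of a basis of the root lattice. So the $x_\alpha$ with $\alpha>0$ generate distinct prime ideals of the domain $R$, and $R=\bigcap_\alpha R_\alpha$. Hence $M=\bigcap_\alpha R_\alpha\otimes_RM$ for every flat $R$-module $M$. Applying this to $\mathcal O(Z)$ and to $\cH_R$ shows that they are equal.
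\end{proof}

\subsection{Concluding remarks}
\begin{enumerate}
\item Theorem \ref{thm:dual} is false without inverting $d$. Let $d>1$ and take the Borel theory of $H\mathbb F_d$. For a short simple root $\alpha$ we have $x'_\alpha=0$, so the corresponding equation of $Z$ reads $t_{\alpha^\vee}=1$. But $t_{\alpha^\vee}\ne1$ in $H^T_*(\Omega_0G;\mathbb F_d)$, by localization. Theorem \ref{thm:pres} has no such restriction.
\item We have not proved an analogue of Theorem \ref{thm:dual} for the uncompleted theory $MU_T$.
\item The generators in Theorem \ref{thm:pres} are not minimal. For a general formal group law, the bases $\widehat p_w$ and $Q_w$ depend on the chosen reduced words. We do not claim that they specialize to the Hall--Littlewood type bases of \cite{NN}.
\end{enumerate}

\end{document}
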